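# The Subleading Isgur-Wise Form Factor $\xi_3$ at Zero Recoil to Order $\alpha_s^2$ in QCD Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the QCD sum rule for the zero-recoil ratio $\eta(1)=\xi_3(1)/\xi(1)$ from order $\alpha_s$ to order $\alpha_s^2$. The three-loop perturbative term and the corresponding correction to the quark condensate term are obtained in closed form, with their full color and flavor dependence. We treat the correlator as a slightly deformed Wilson line and use conformal symmetry to reduce the calculation to one-dimensional integrals. As checks, the same formulas reproduce the order-$\alpha_s$ sum rule and the two-loop anomalous dimension of the heavy-light current. The new terms raise $\eta(1)$ by about $0.05$. We find $\eta(1)=0.68\pm0.10$, apart from the systematic uncertainty of the sum rule method.

## I. Introduction

For infinitely heavy quarks, the decays $\bar B\to D^{(*)}\ell\,\bar\nu$ are described by one function $\xi(y)$ of $y=v\cdot v'$ [1]. At order $1/m_Q$, the corrections to the weak current bring in one more function, $\xi_3(y)$. In the heavy quark effective theory (HQET) it is defined by [2]

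$$
\langle M'|\bar h'\Gamma\, iD_\alpha h|M\rangle=-\bar\Lambda\,{\rm Tr}\Big\{\big[\xi_+(v+v')_\alpha+\xi_-(v-v')_\alpha-\xi_3\gamma_\alpha\big]\overline{\mathcal M}{}'\,\Gamma\,\mathcal M\Big\},\tag{1}
$$

where $\mathcal M$ is the spin wave function of the meson and $\bar\Lambda=m_M-m_Q$. The ratio $\eta=\xi_3/\xi$ is scale independent. Its value at $y=1$ controls the leading power correction to the $\bar B\to D\,\ell\,\bar\nu$ rate near zero recoil, and to the form factor ratio $R_2$ in $\bar B\to D^*\ell\,\bar\nu$.

Without radiative corrections, QCD sum rules give $\eta(1)=1/3$ [3]. Ligeti, Nir and Neubert added the terms of order $\alpha_s$ and found $\eta=0.6\pm0.2$ [4]. This remains the sum rule input to fits of the form factors [5], and sum rule estimates have been found compatible with lattice data [6]. Small-velocity sum rules constrain $\bar\Lambda\,\eta(1)$ in terms of other hadronic parameters [7].

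The first correction almost doubles $\eta(1)$, so the next one is needed to judge the prediction. The correlator of two heavy-light currents is known to three loops and beyond [8]. To our knowledge, the three-current correlator for $\xi_3$ has not been calculated beyond Ref. [4].

Here we calculate its order-$\alpha_s^2$ terms at zero recoil, for both the unit operator and the quark condensate. Several ingredients are borrowed:

- The separation into a conformal part and a term proportional to $\beta_0$ is standard [9].
- So is the expansion of a Wilson line in displacement operators [10].
- Gabai, Sever and Zhong used the conformal symmetry of curved lines to constrain such expansions, including open lines in Chern-Simons-matter theories [11]. Related identities appear in Ref. [12].
- That integrated identities can gain an order in perturbation theory was exploited in Ref. [13].

The identities for a QCD line ending on quarks, the correlators that enter them, and the resulting sum rule are derived below.

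## II. Derivation of the Sum Rule

### A. The correlator as a Wilson line

We work in Euclidean space with massless light quarks and the $\overline{\rm MS}$ scheme. We write $\hat v=\gamma\cdot v$, $A_{ij}=\frac12[\gamma_i,\gamma_j]$, $\bar s=1-s$, $\zeta_n=\zeta(n)$, and

$$
a=\frac{\alpha_s(\mu)}{4\pi},\qquad \beta_0=\frac{11}3C_A-\frac43T_Fn_f .
$$

The heavy quark is a Wilson line along a contour $C$ from $x_1$ to $x_2$, so the correlator is

$$
G[C]=\langle{\rm tr}_c\,W(x_1,x_2)\,q(x_2)\bar q(x_1)\rangle .
$$

For a straight line of length $t$ one has $G=\Pi_p\hat v+\Pi_c$, up to operators of dimension four and higher. With $\lambda=\ln(\mu^2t^2e^{2\gamma_E}/4)$, we take from Ref. [8]

$$
\Pi_p=\frac{3}{2\pi^2t^3}\big[1+C_Fa(3\lambda+8+8\zeta_2)+\dots\big],\qquad
\Pi_c=-\frac{\langle\bar qq\rangle}4\big[1+6C_Fa+\dots\big],\tag{2}
$$

$$
\begin{aligned}
g_p&\equiv t\partial_t\ln(t^3\Pi_p)=6C_Fa+C_Fa^2\big[C_F(32\zeta_2-5)-C_A(8\zeta_2+2)+\beta_0(6\lambda+21+16\zeta_2)\big],\\
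g_c&\equiv t\partial_t\ln\Pi_c=C_Fa^2\big[C_F(32\zeta_2-8)-C_A(8\zeta_2+16)+12\beta_0\big].
\end{aligned}\tag{3}
$$

The Borel-transformed correlator of Ref. [4] corresponds to two segments along $v$ and $v'$, each of length $t/2=1/T$. The covariant derivative inserts an infinitesimal step $t\epsilon$ between them. Taking $\epsilon$ orthogonal to $v$ and $v'$ isolates $\xi_3$.

Let $\theta=v'-v$, $P=(1+\hat v)/2$ and $P'=(1+\hat v')/2$. For $\theta\to0$ we define $R_p$ and $R_c$ by

$$
P'GP=P'\big[\Pi_p+\Pi_c+(\Pi_pR_p+\Pi_cR_c)\,\hat\epsilon\big]P .\tag{4}
$$

Because $P'\hat\theta\hat\epsilon P=2P'\hat\epsilon P$, the terms of order $\theta\epsilon$ in $G$ are needed. Before continuum subtraction, the sum rules read

$$
\bar\Lambda\,\xi_3(1)F^2e^{-2\bar\Lambda/T}=\frac4t(\Pi_pR_p+\Pi_cR_c),\qquad
\bar\Lambda F^2e^{-2\bar\Lambda/T}=-4\,\partial_t(\Pi_p+\Pi_c),\tag{5}
$$

where $F$ is the HQET decay constant. Free quarks have $R_p=1$ and $R_c=0$, which gives $\eta(1)=1/3$.

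The $a^2$ coefficients of $R_p$ and $R_c$ are linear in $n_f$. Each is therefore the sum of its value at $\beta_0=0$ and a term proportional to $\beta_0$. At $\beta_0=0$ the conformal anomaly starts at order $a^3$ [9], so conformal symmetry is exact to our accuracy. Sections B, C and E treat this case, and Section D supplies the $\beta_0$ terms. From now on $t=1$.

### B. Conformal constraints

Let $u$ be the direction of the chord from $x_1=0$ to $x_2$, and take it as the time axis. Let $\zeta(s)$, $0<s<1$, be the transverse deviation of $C$ from the chord. For our contour,

$$
\zeta(s)=-\tfrac12\,\theta\min(s,\bar s)+\epsilon\,\big[\Theta(s-\tfrac12)-s\big].\tag{6}
$$

Since $\theta\cdot\epsilon=0$, the corner produces no divergence at order $\theta\epsilon$, and (6) can be treated as a limit of smooth contours.

A special conformal transformation sends $x_2$ to infinity. The contour becomes $e^\tau n(\tau)$, with $\tau=\ln(s/\bar s)$ and a unit vector $n$ whose transverse part is $\phi=\zeta/(s\bar s)$. The perturbative part of the correlator is then $\Pi_p\,\hat u\,U$, where

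$$
U={\rm P}\exp\Big(c\!\int\! d\tau\,\dot{\hat n}\,\hat n\Big)+\!\!\int_{\tau'>\tau}\!\!d\tau'd\tau\;\dot\phi_i(\tau')\dot\phi_j(\tau)\,\big[\delta_{ij}m_S+A_{ij}m_A\big](\tau'-\tau)+O(\phi^3).\tag{7}
$$

This form follows from three facts:

1. Rotations act on a quark of given chirality through one $SU(2)$ factor, so $U$ depends on the curve only through $\dot{\hat n}\hat n$.
2. Dilatations make $c$ a constant and the kernels functions of $\tau'-\tau$.
3. At large separation only the quark itself propagates. The second-order term then factorizes into the exponential, and $m_{S,A}$ decay.

At separated points, the second variation of $U$ is the correlator of two displacement operators $\mathbb D_i=-igF_{i0}$. With $\chi=e^{-\tau}$ we write

$$
-m_S''=12B\,\frac{\chi^2}{\bar\chi^4}+\mathcal G_S(\chi),\qquad -m_A''=\mathcal G_A(\chi).\tag{8}
$$

The first term is the correlator on an infinite line [10]. Its coefficient is the small-angle limit of the cusp anomalous dimension [14], which at $\beta_0=0$ is

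$$
B=\tfrac43C_Fa\big[1+C_Aa\big(\tfrac{13}3-4\zeta_2\big)\big].
$$

The functions $\mathcal G_{S,A}$ start at order $a^2$.

The double pole of $m_S$ at $\tau=0$ is taken as a Hadamard finite part. An additional $\delta(\tau)$ term would require a gauge-invariant operator of dimension one on the line, and there is none. Thus (8) determines $m_{S,A}$, and only $c$ remains unknown.

**Fixing $c$.** By (7), a step $b$ anywhere on a straight line changes $G$ by $\kappa\Pi_p\hat b$, with $\kappa=1-2c$. Close to $x_1$, the step can be expanded in operators at the endpoint. The leading ones are $D_\mu q$. By the Dirac equation, their only spin-$\frac12$ component is the derivative of $q$ along the line. Matching the change in $G$ fixes its coefficient:

$$
\text{step}\ \to\ -\frac{\kappa}{2d_q}\,\frac{\partial G}{\partial x_1}\,\hat b\,\gamma_0+(\text{spin }\tfrac32).\tag{9}
$$

Here $d_q=\frac32+\gamma_j$ is the dimension of the endpoint operator.

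Now take a ray with a step $b$ at $\tau=0$, and the image under inversion of a step $b'$ at $\tau=L\gg1$. We evaluate the spin-$\frac12$ part of the $b'_ib_j$ term in two ways. In this channel $\delta_{ij}\to1$ and $A_{ij}\to2$.

First, by (9) it equals $3\kappa^2e^{-L}/(2d_q)$, since the exchanged state has norm $2d_q$.

Second, we map the displaced endpoints back to $0$ and $\infty$. Their two-point function contributes $2(d_q-\frac12A)e^{-L}=2(d_q-1)e^{-L}$. The contour becomes

$$
\phi=b\,e^{-\tau}\Theta(\tau)+b'e^{\tau-L}\Theta(L-\tau).
$$

Inserting this in (7) and equating the two results gives

$$
\frac{3\kappa^2}{2d_q}=2(d_q-1)+(L-1)(1-\kappa^2)-(L-2)f(1)+f'(1),\tag{10}
$$

$$
f(k)=\int_{-\infty}^\infty d\tau\,e^{k\tau}\big[m_S(|\tau|)+2\,{\rm sgn}\,\tau\;m_A(|\tau|)\big].
$$

The terms linear in $L$ must cancel, so that

$$
4c(1-c)=f(1).\tag{11}
$$

The $B$ term of (8) contributes $2B[k^{-2}+(k^2-1)\pi\cot(\pi k)/k]$ to $f(k)$. With $\ell=\ln\chi$, integration by parts gives

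$$
f(1)=6B-\int_0^1\frac{d\chi}{\chi^2}\Big[\bar\chi^2\mathcal G_S+2\big(1-\chi^2+2\chi\ell\big)\mathcal G_A\Big].\tag{12}
$$

The rest of (10) provides a check. Through order $a^2$ it reads

$$
8\gamma_j+4\gamma_j^2=-18B-3I_6,\qquad I_6=\int_0^1\frac{d\chi}{\chi^2}\,\ell\,\big[(1-\chi^2)\mathcal G_S+2\bar\chi^2\mathcal G_A\big].\tag{13}
$$

**The physical contour.** Equation (6) corresponds to $\phi=(\epsilon\,{\rm sgn}\,\tau-\theta/2)(1+e^{-|\tau|})$. Then (7) gives

$$
U=1+2c\,\hat\epsilon\hat u-\big(4c-3c^2+J\big)\hat\epsilon\hat\theta,\qquad J=\int_0^\infty d\tau\,(4-\tau)e^{-\tau}m_A(\tau).
$$

The chord direction $u$ itself contains $\epsilon$. Taking this into account in (4), we find $R_p=1+6c(1-c)+2J$. By (8), (11) and (12),

$$
R_p=1+9B-\tfrac32I_1-3I_2-2I_3,\tag{14}
$$

$$
I_1=\int_0^1\! d\chi\,\frac{\bar\chi^2}{\chi^2}\,\mathcal G_S,\qquad I_2=\int_0^1\! d\chi\,\frac{\bar\chi^2}{\chi^2}\,\mathcal G_A,\qquad I_3=\int_0^1\! d\chi\Big(\frac{\bar\chi}{\chi}+\ell\Big)\mathcal G_A .
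$$

Logarithmic divergences at $\chi\to0$ cancel in every combination that we use. We drop them in the individual integrals.

### C. The displacement correlator

We put the quark source at $0$, the operators $\mathbb D_j$ and $\mathbb D_i$ at $\chi$ and $1$, and the sink at infinity. For an integration point $z$, let $r_0,r_1,r_2$ be its squared distances from $0,\chi,1$. Let $\rho$ be its distance from the axis, and $Y$ its position relative to $\chi$.

A factor $\rho^2$ raises the dimension, $\int d^4z\,\rho^2(\dots)=\frac{3}{2\pi}\int d^6z\,(\dots)$. We therefore need

$$
H_{klm}=\int\!\frac{d^6z}{\pi^3}\frac1{r_0^kr_1^lr_2^m},\qquad V=\int\!\frac{d^6z}{\pi^3}\frac{Y_0}{(r_0r_1r_2)^2},\qquad Q=\int\!\frac{d^4z}{\pi^2}\frac{Y_0(z_0-1)}{r_0r_1^2r_2^2}.
$$

$H_{222}$ is a star-triangle integral. The others follow from derivatives of the one-loop triangle function and from $2\chi Y_0=r_0-r_1-\chi^2$. With $\bar\ell=\ln\bar\chi$,

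$$
\begin{aligned}
H_{222}&=\frac1{\chi^2\bar\chi^2},\qquad H_{212}=-\frac13\Big[\frac{(3-2\chi)\ell}{\bar\chi^2}+\frac{(1+2\chi)\bar\ell}{\chi^2}+\frac1{\chi\bar\chi}\Big],\\
H_{122}(\chi)&=H_{221}(\bar\chi)=\frac13\Big[\frac{\bar\ell}{\chi^2}-\frac{(3-\chi)\ell}{\bar\chi^3}+\frac1{\chi\bar\chi^2}\Big],\\
V&=\frac13\Big[\frac{(1+\chi)\bar\ell}{\chi^3}-\frac{(2-\chi)\ell}{\bar\chi^3}+\frac{1-2\chi}{\chi^2\bar\chi^2}\Big],\qquad
Q=\frac12\Big[\frac{(3-\chi)\ell}{\bar\chi^3}-\frac{\bar\ell}{\chi^2}+\frac1{\chi\bar\chi^2}\Big].
\end{aligned}\tag{15}
$$

Outside $0<\chi<1$ the same formulas hold with absolute values in the logarithms.

The gluon field of $\mathbb D_j$ is $g^2f_\mu$, where $f_\mu=(z_j,-\delta_{kj}Y_0)/(2\pi^2r_1^2)$. It is divergence free, and it does not couple to the straight Wilson line. Two classes of diagrams remain.

**Both gluons absorbed by the quark.** We have $\hat f=\frac12[S_0(Y),e]$, where $e=\gamma_j\gamma_0$ and $S_0(z)=\hat z/(2\pi^2z^4)$. The vertex next to the sink can be integrated at once:

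$$
g^2\!\int d^4z'\,\hat f(z')\,S_0(z'-z)=-\frac{2a}{Y^2}\Big(e+\frac{\hat Ye\hat Y}{Y^2}\Big).\tag{16}
$$

We apply this to $\mathbb D_i$, multiply by $g^2\hat fS_0(z)$ for $\mathbb D_j$, and average over transverse directions. The result is

$$
-\frac{16a^2}{3\pi^2}\,\chi^2\!\int\! d^4z\,\frac{\rho^2\,[A_{ij}(r_1+\chi\bar\chi)+(2\delta_{ij}+A_{ij})Y_0]}{(r_0r_1r_2)^2}=a^2(\delta_{ij}t_S+A_{ij}t_A),
$$

$$
t_S=-16\chi^2V,\qquad t_A=-8\chi^2\big[H_{212}+V+1/(\chi\bar\chi)\big].\tag{17}
$$

This diagram has color factor $C_F^2$. The crossed diagram gives $t_S(1/\chi)$ and $-t_A(1/\chi)$, with color factor $C_F(C_F-C_A/2)$.

**One gluon absorbed by the quark.** We add and subtract a Wilson line on the negative axis. The added line completes the infinite line and produces the $B$ term in (8). The quark minus this line is a conserved current. Its field $h_\mu=igA_\mu$ is

$$
h_\mu=-2a\,\frac{\frac12[\gamma_\mu,\gamma_\nu]z_\nu}{z^2}+4a\,(1-\vartheta\cot\vartheta)\frac{z_\mu}{z^2},\tag{18}
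$$

where $\vartheta$ is the polar angle of $z$.

On the positive axis both $h_0$ and $f_0$ vanish. Hence attachments to the Wilson line and the commutator terms in $F_{i0}$ drop out. The three-gluon vertex gives

$$
-\frac{g^2C_FC_A}2\,\chi^2\!\int\! d^4z\,\big[h_\nu(f'_\mu\partial_\nu f_\mu-f_\mu\partial_\nu f'_\mu)+2h_{\mu\nu}f'_\mu f_\nu\big].\tag{19}
$$

Here $f'$ belongs to $\mathbb D_i$, and $h_{\mu\nu}=\partial_\mu h_\nu-\partial_\nu h_\mu$.

The first term of (18) contributes only to $\mathcal G_A$. After angular averaging, its contribution is

$$
-2C_FC_Aa^2\chi^2\big[2H_{122}+8Q+4(1+\chi)V-4/(\chi\bar\chi)\big].\tag{20}
$$

The second term of (18) contributes only to $\mathcal G_S$. It couples to the gluon current $j_\nu$ in (19), summed over $i=j$. This current is conserved and has a stream function:

$$
4\pi^4\rho^2(j_0,j_\rho)=(\partial_\rho\Psi,-\partial_0\Psi),\qquad\Psi=\frac{\bar\chi\rho^3}{r_1^2r_2^2}-\frac8{\bar\chi^4}\int_0^\alpha\! d\alpha'\sin^4\alpha' .
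$$

Here $\alpha$ is the angle that the interval $[\chi,1]$ subtends at $z$. The contribution to $\mathcal G_S$ is $C_FC_Aa^2\chi^2\mathcal K/\bar\chi^4$, with

$$
\mathcal K=\frac{64\bar\chi^4}{3\pi}\int\frac{dz_0\,d\rho}{\rho^2}\,w(\vartheta)\,\Psi,\qquad w(\vartheta)=\int_0^\vartheta d\vartheta'\sin^2\vartheta' .
$$

Differentiation with respect to the position of the source turns $w$ into $\rho^3/r_0^2$. The first term of $\Psi$ then reduces to $H_{222}$, and contributes $8[(1-\chi^2)/\chi+2\ell]$ to $\mathcal K$. For the second term we also differentiate with respect to the position of $\mathbb D_i$. Its contribution $\mathcal K_2$ obeys

$$
(\chi\bar\chi\,\mathcal K_2')'=-8\bar\chi^4\big[6H_{222}-\chi^{-3}(\chi^5H_{221})''\big],\qquad\mathcal K_2=O(\bar\chi^3).
$$

Adding the two, we obtain

$$
\mathcal K'=\frac83\Big[\frac{2(10-5\chi+\chi^2)\ell}{\bar\chi}+\frac{2\bar\chi^4\bar\ell}{\chi^3}-\frac{1-14\chi+\chi^2}{\chi^2}\Big],\qquad\mathcal K(1)=0 .\tag{21}
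$$

In particular, $\mathcal K(\frac12)=8+32\zeta_2-88\ln2$, and $\mathcal K\simeq8/\chi$ at small $\chi$.

**Sum of the diagrams.** We find $\mathcal G=C_Fa^2(C_F\mathcal F+C_A\mathcal N)$, where

$$
\begin{aligned}
\mathcal F_S&=-\frac{16}3\Big[\frac{(1+\chi)^2\bar\ell}\chi-\frac{\chi^2(1+\chi)(2-\chi)\ell}{\bar\chi^3}+\frac{1-4\chi+\chi^2}{\bar\chi^2}\Big],\\
\mathcal F_A&=-8\Big[\frac{(1-\chi^2)\bar\ell}\chi-\frac{\chi^2(2-\chi)\ell}{\bar\chi^2}+\frac{1+\chi}{\bar\chi}\Big],\\
\mathcal N_S&=\frac83\Big[(1+\chi)\bar\ell-\frac{\chi^3(2-\chi)\ell}{\bar\chi^3}-\frac{\chi(2-\chi)}{\bar\chi^2}\Big]+\frac{\chi^2\mathcal K}{\bar\chi^4},\\
\mathcal N_A&=-\frac43\Big[(3\chi-1)\Big(\bar\ell+\frac\chi{\bar\chi^2}\Big)+\frac{\chi^2(12-10\chi+3\chi^2)\ell}{\bar\chi^3}\Big].
\end{aligned}\tag{22}
$$

The terms with $\mathcal K$ are integrated by parts using (21). All integrals then reduce by partial fractions to rational functions times at most two logarithms. Table I lists the results.

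**Table I.** The integrals $I_n$. The last column is the part of the $C_FC_A$ coefficient that comes from $\mathcal K$. The integrals $I_4$ and $I_5$ are defined in Section E.

| | $C_F^2a^2$ | $C_FC_Aa^2$ | from $\mathcal K$ |
|---|---|---|---|
| $I_1$ | $\frac43-\frac{64}3\zeta_2$ | $\frac{68}3-\frac{80}3\zeta_2$ | $24-32\zeta_2$ |
| $I_2$ | $-6$ | $-\frac{10}3+\frac{40}3\zeta_2$ | $0$ |
| $I_3$ | $2+12\zeta_2-24\zeta_3$ | $\frac73+\frac23\zeta_2$ | $0$ |
| $I_4$ | $8+\frac{32}3\zeta_2-32\zeta_3$ | $-\frac{32}3-\frac83\zeta_2+16\zeta_3$ | $-\frac{32}3+8\zeta_3$ |
| $I_5$ | $-6+\frac{64}3\zeta_2-\frac{160}3\ln2$ | $-\frac23+\frac{64}3\zeta_2-\frac{80}3\ln2$ | $\frac{16}3+8\zeta_2-\frac{112}3\ln2$ |
| $I_6$ | $-\frac{56}3+\frac{128}3\zeta_2$ | $-\frac{112}3+\frac{64}3\zeta_2$ | $-\frac{104}3+32\zeta_2+32\zeta_3$ |

Inserting $I_6$ in (13) gives

$$
\gamma_j=-3C_Fa+C_Fa^2\big[C_F\big(\tfrac52-16\zeta_2\big)+C_A(1+4\zeta_2)\big].\tag{23}
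$$

This is the known two-loop anomalous dimension [15] at $\beta_0=0$, equal to $-g_p/2$. It was not used in deriving (13) or (22). The agreement tests all four functions in (22), as well as the absence of a contact term in $m_S$.

There is a second check. The limit $\mathcal N_A\to4/\tau^2$ reproduces the anomalous dimension $2C_Aa$ of the chromomagnetic operator [16].

### D. The terms proportional to $\beta_0$

The flavor number enters only through the gluon self-energy. At the one-gluon level $R_p$ and $R_c$ are finite in any dimension, because the endpoint divergences are those of the straight line. We may therefore multiply the gluon propagator by $(\mu^2e^{5/3}/k^2)^\nu$, expand to first order in $\nu$, and set $\nu=\beta_0a$ [17].

Self-interactions of the Wilson line depend only on $\theta\cdot\epsilon=0$. What remains is one field strength attached to the quark:

$$
U=1+C_F\!\int_0^1\! ds\,\big[\hat\zeta\hat u\,E_\nu(s)+\tfrac12\zeta_i\zeta_j'A_{ij}M_\nu(s)\big].
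$$

We use the variables of Section C, with the quark fields at $0$ and $1$ and the insertion at $s$. Then

$$
\big\{M_\nu,\;E_\nu\big\}=-4aC_\nu\int\frac{d^6z}{\pi^3}\,\frac{\{1,\ \nu(1-2z_0)\}}{r_0^2\,r_1^{2-\nu}\,r_2^2},\qquad C_\nu=\Big(\frac{\mu^2e^{5/3}}4\Big)^\nu\frac{\Gamma(2-\nu)}{\Gamma(1+\nu)} .\tag{24}
$$

The expression for $M_\nu$ follows directly from the Dirac algebra. For $E_\nu$, the algebra gives the four-dimensional numerator $3Y_0(z_0-r_0)+(1-2s)\rho^2$. This can be replaced by $2\nu\rho^2(1-2z_0)$. The two integrands differ by the divergence of

$$
r_0^{-2}r_1^{\nu-2}r_2^{-2}\big[\rho^2(1-2z_0)\,Y+(z_0-z_0^2+\rho^2)\,(\rho^2,-Y_0\vec z\,)\big].
$$

For the contour (6),

$$
R_p=1+2C_F\int_0^{1/2}ds\,sE_\nu(s)-\tfrac14C_FM_\nu(\tfrac12).
$$

The ratio $E_\nu/(-4aC_\nu)$ equals $\nu[(1-2s)H_{222}-2V]+O(\nu^2)$. As $s\to0$ it behaves as $\nu s^{2\nu-2}/(1-\nu^2)$. Subtracting this endpoint term before expanding, we get

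$$
2\int_0^{1/2}ds\,sE_\nu=-4aC_\nu\big[1+\nu\big(\tfrac43\zeta_2-\tfrac{16}3\ln2\big)\big].
$$

At the midpoint, an expansion in Gegenbauer polynomials gives the Abel-summed series

$$
\begin{aligned}
M_\nu(\tfrac12)&=-\frac{4^{4-\nu}}6\,aC_\nu\sum_{m\ge0}(-1)^m(m+1)(m+3)\Big[\frac1{m+1+\nu}+\frac1{m+3-\nu}\Big]\\
&=-64aC_\nu\big[1+\nu\big(\tfrac23-\tfrac{14}3\ln2\big)+\dots\big].
\end{aligned}
$$

Since $C_\nu=1+\nu(\lambda+\frac23)+\dots$, it follows that

$$
R_p=1+C_Fa\Big[12+\nu\big(12\lambda+\tfrac{56}3-\tfrac{16}3\zeta_2-\tfrac{160}3\ln2\big)\Big].\tag{25}
$$

As a check, we move the step to the endpoint. The Dirac equation then requires $C_F\int_0^1ds\,\bar sE_\nu=g_p/3$. The integral is $2C_Fa[1+\nu(\lambda+\frac72+\frac83\zeta_2)]$, in agreement with the $\beta_0$ term of (3).

In the condensate term, each quark leg runs from an endpoint to infinity. The generalization of (16) gives $-4aN_\nu s^{2\nu-2}$ for a magnetic insertion at distance $s$ from the endpoint, where

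$$
N_\nu=(\mu^2e^{5/3}/4)^\nu\,\Gamma(1-\nu)/\Gamma(2+\nu).
$$

An electric insertion gives $\nu$ times this value. Adding the two legs, we obtain

$$
R_c=4C_FaN_\nu\Big[\frac{2^{1-2\nu}-1}{1-2\nu}+2^{1-2\nu}\Big]=C_Fa\big[12+\nu(12\lambda+16-32\ln2)+\dots\big].\tag{26}
$$

### E. The quark condensate at $\beta_0=0$

Let $U_c$ be the condensate term of $G$ divided by $\Pi_c$. We write each quark leg as a Wilson line that continues the chord to infinity, plus a remainder.

Terms with only the remainder at $x_1$ give the function (7), evaluated for $\phi=\zeta/s$. We call it $U_1$. Its mirror image is $U_2$. Both contain the pure Wilson-line factor $U_0$, which is the $B$ term.

Consider next the terms of order $a^2$ with both remainders and two separate displacement operators. Either the two operators contract with each other, which cancels against $\Pi_c$, or one attaches to each leg, which gives a product of first-order terms. Every other term with both remainders has a single local insertion. Hence

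$$
U_c=\frac{U_2U_1}{U_0}+\int_0^1ds\,\Big[\hat\zeta\hat u\,\mathcal E+\tfrac12\zeta_i\zeta_j'A_{ij}\,\mathcal M+\tfrac12\zeta^2\,\mathcal D\Big].\tag{27}
$$

The functions $\mathcal E$, $\mathcal M$ and $\mathcal D$ come from $F_{i0}$, $F_{ij}$ and $\frac13D_iF_{i0}$. They are of order $a^2$ and symmetric under $s\leftrightarrow\bar s$. Inserting (6), we find

$$
R_c=6c(1-c)+8\int_0^{\ln2}\!d\tau\,e^{-\tau}m_A-2\int_0^{1/2}\!ds\,s\,\mathcal E-\tfrac14\mathcal M(\tfrac12).\tag{28}
$$

**Ward identities.** Equation (9) is an operator relation, so it also holds for $U_c$. Applied to a straight line, it gives

$$
\int_0^1ds\,\mathcal E=\tfrac23g_c .\tag{29}
$$

Now apply it to a line with a small bump at $s$. The spin-$\frac12$ part of the mixed step-bump term equals $\partial/\partial x_1$ of the bump term, which is $2\mathcal E-\bar s\mathcal E'$.

The same term can be read off from (27), because a step $b$ at the endpoint corresponds to $\zeta=b\bar s$. This gives $2\mathcal E+\bar s\mathcal M'-2\mathcal M+\bar s\mathcal D+\mathcal S$. Here $2\mathcal E$ comes from the tilt of the chord, and $\mathcal S$ comes from $U_2U_1/U_0$:

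$$
\mathcal S(s)=\frac1{s^3}\int_0^s\frac{d\chi}\chi(s-\chi)(\mathcal G_S-2\mathcal G_A)-\frac1{\bar s^2}\int_0^{\bar s}\frac{d\chi}\chi(\mathcal G_S+2\mathcal G_A).
$$

The $B$ terms cancel in $\mathcal S$. Equating the two expressions, and combining the result with its mirror image, we obtain

$$
\mathcal M=s\bar s\,\mathcal D+\tfrac12\big[s\,\mathcal S(s)+\bar s\,\mathcal S(\bar s)\big],\qquad
\mathcal E'=-\mathcal M'-(1-2s)\mathcal D-\mathcal S(s)+\mathcal S(\bar s).\tag{30}
$$

**The function $\mathcal D$.** By the gluon field equation, this insertion is $-\frac13g^2\,T^a\,\bar q\gamma_0T^aq$. On the leg that starts at $x_1$, its lowest-order value is $-8C_Fa/(3s^3)$.

We must add one gluon from the remainder of the other leg, whose field is (18) centered at $x_2$. If this gluon is absorbed beyond the point $s$, it only changes the argument of $\Pi_c$. That has no effect at relative order $a$, by (3).

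If it is absorbed by the quark or the Wilson line between $0$ and $s$, it gives a factor $2a(C_F-C_A/2)\,r(s)$. Thus

$$
\mathcal D=-\frac{16}3C_F\Big(C_F-\frac{C_A}2\Big)a^2\Big[\frac{r(s)}{s^3}+\frac{r(\bar s)}{\bar s^3}\Big].\tag{31}
$$

The spin part of (18) has the form of a field-strength insertion with $\nu=1$. After rescaling the segment $[0,s]$ to unit length, the insertion lies at $1/s$. Equation (24) then gives

$$
r_{\rm spin}=3\int\frac{d^6z}{\pi^3}\frac{1-z_0}{r_0^2r_1r_2^2}=\frac{s^3\ln s}{\bar s^2}+\bar s\ln\bar s+\frac s{\bar s}.
$$

The spin-independent part is

$$
r_C=\frac8\pi\int\frac{dz_0\,d\rho}{\rho^2}\,w(\alpha_1)\,w(\alpha_2),
$$

where $\alpha_1$ and $\alpha_2$ are the angles subtended by $[0,s]$ and $[1,\infty)$. Differentiating as in Section C gives $(s\bar s\,r_C')'=3s^2H_{212}(s)$, with $r_C=O(s^3)$. The sum $r=r_{\rm spin}+r_C$ obeys

$$
r'(s)=2\Big[\frac{\ln\bar s}s+\frac{s^2\ln s}{\bar s^3}+\frac1{\bar s^2}\Big],\qquad r(0)=0 .\tag{32}
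$$

These results can be checked at $s\to0$, where (30) yields

$$
\mathcal M\simeq-4C_Fa^2\big(\tfrac83C_F+\tfrac12C_A\big)\ln s,\qquad \mathcal E\simeq-4C_Fa^2\big(\tfrac43C_F-\tfrac32C_A\big)\ln s .
$$

The logarithms must follow from the renormalization of the dimension-five heavy-light operators [18]. The magnetic diagonal entry of their anomalous dimension matrix is $\frac83C_F+\frac52C_A$, from which the $2C_A$ of the insertion itself is to be subtracted. The off-diagonal entry is $\frac43C_F-\frac32C_A$. Both coefficients agree.

**Evaluation of (28).** Integrating by parts and using (29) and (30), the last two terms of (28) become

$$
-\frac{g_c}6+I_{\mathcal D}+\frac14\int_0^{1/2}\!ds\,s\,\mathcal S+\frac14\int_{1/2}^1\!ds\,(2-3s)\,\mathcal S-\frac18\mathcal S(\tfrac12),
$$

where

$$
I_{\mathcal D}=\frac12\int_0^{1/2}\!ds\,s^2\mathcal D-\frac{\mathcal D(\frac12)}{16}=C_F\Big(C_F-\frac{C_A}2\Big)a^2\Big(\frac83-\frac{64}3\zeta_2+16\zeta_3+\frac{64}3\ln2\Big).
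$$

We interchange the $s$ and $\chi$ integrations and use (11) and (12). This gives

$$
R_c=9B-\tfrac16g_c+I_{\mathcal D}-\tfrac32I_1-4I_2+\tfrac12I_4+I_5,\tag{33}
$$

$$
I_4=\int_0^1\frac{d\chi}\chi(\bar\chi+\ell)\,\mathcal G_S,\qquad
I_5=\int_0^{1/2}\frac{d\chi}{4\chi^2}\big[(1-4\chi+8\chi^2)\mathcal G_S+2(3-8\chi+8\chi^2)\mathcal G_A\big].
$$

### F. The sum rule

Combining (14), (25), (26) and (33) with Table I, we obtain our main result:

$$
\boxed{\begin{aligned}
R_p=1+12C_Fa+C_Fa^2\Big[&C_F\big(12+8\zeta_2+48\zeta_3\big)+C_A\big(\tfrac{70}3-\tfrac{148}3\zeta_2\big)\\
&+\beta_0\big(12\lambda+\tfrac{56}3-\tfrac{16}3\zeta_2-\tfrac{160}3\ln2\big)\Big],\\[4pt]
R_c=12C_Fa+C_Fa^2\Big[&C_F\big(24+32\zeta_2-32\ln2\big)+C_A\big(\tfrac{80}3-\tfrac{88}3\zeta_2-\tfrac{112}3\ln2\big)\\
&+\beta_0\big(12\lambda+16-32\ln2\big)\Big].
\end{aligned}}\tag{34}
$$

By (5), the product of $\eta(1)-\frac13$ and $\bar\Lambda F^2e^{-2\bar\Lambda/T}$ equals

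$$
\frac4t\Big[\Pi_p\big(R_p-1+\tfrac13g_p\big)+\Pi_c\big(R_c+\tfrac13g_c\big)\Big].
$$

Both round brackets start at order $a$, so the accuracy of (2) is sufficient. The leading gluon and mixed condensate terms vanish in this combination at $y=1$ [4].

We subtract the continuum as in Refs. [4,19], by writing each term as a Laplace integral and cutting it off at $\omega_0$. In this step $\lambda$ becomes $2\ln(\mu/\omega)+\frac{11}3$ in the perturbative term and $2\ln(\mu/\omega)$ in the condensate term. For three colors and three flavors,

$$
\begin{aligned}
\Big[\eta(1)-\frac13\Big]\bar\Lambda F^2e^{-2\bar\Lambda/T}=\int_0^{\omega_0}\!d\omega\,e^{-\omega/T}\bigg\{&\frac{7\alpha_s}{24\pi^3}\,\omega^3\Big[1+\frac{\alpha_s}\pi\Big(16.14+\frac{13}2\ln\frac\mu\omega\Big)\Big]\\
&-\frac{2\alpha_s}\pi\langle\bar qq\rangle\Big[1+\frac{\alpha_s}\pi\Big(-0.06+\frac92\ln\frac\mu\omega\Big)\Big]\bigg\}.
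\end{aligned}\tag{35}
$$

The terms of order $\alpha_s$ coincide with those of Ref. [4]. The terms of order $\alpha_s^2$ are new.

The factor on the left-hand side is now needed to order $\alpha_s$. It is [4]

$$
\bar\Lambda F^2e^{-2\bar\Lambda/T}=\frac3{16\pi^2}\int_0^{\omega_0}\!d\omega\,\omega^3e^{-\omega/T}\Big[1+\frac{\alpha_s}\pi\Big(\frac{17}3+\frac{4\pi^2}9+2\ln\frac\mu\omega\Big)\Big]-\frac{m_0^2\langle\bar qq\rangle}{4T},\tag{36}
$$

where $m_0^2\langle\bar qq\rangle$ is the mixed condensate.

## III. Numerical Analysis and Conclusions

To isolate the effect of the new terms, we keep the hadronic inputs of Ref. [4]:

- $\langle\bar qq\rangle=-(0.23\ {\rm GeV})^3$ and $m_0^2=0.8\ {\rm GeV}^2$, taken at 1 GeV;
- $\omega_0=2.0\pm0.3$ GeV and $T=0.8\pm0.2$ GeV.

The quark condensate is evolved as $\alpha_s^{-4/9}$, and the mixed condensate is held fixed.

At the central values, the integrals of $\omega^3e^{-\omega/T}$ and $e^{-\omega/T}$ are $0.2424\times6T^4$ and $0.9179\,T$. The corresponding averages of $\ln(\omega/{\rm GeV})$ are $0.313$ and $-0.961$. Dividing (35) by (36) gives Table II.

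**Table II.** Values of $\eta(1)$ for $\omega_0=2$ GeV and $T=0.8$ GeV. The first row uses the coupling of Ref. [4], and the others use current values. In the last column, the ratio of (35) and (36) is expanded through $\alpha_s^2$.

| $\mu$ (GeV) | $\alpha_s/\pi$ | order $\alpha_s$ | order $\alpha_s^2$ | order $\alpha_s^2$, expanded |
|---|---|---|---|---|
| 1.0 | 0.100 | 0.58 | 0.60 | 0.62 |
| 1.0 | 0.150 | 0.70 | 0.75 | 0.80 |
| 1.5 | 0.111 | 0.63 | 0.68 | 0.72 |
| 2.0 | 0.095 | 0.59 | 0.65 | 0.69 |

The correction to the perturbative term of (35) is large, but much of it is shared with (36) and cancels in the ratio. At $\mu=1.5$ GeV, successive orders give

$$
\eta(1)=0.33+0.29+0.05 .
$$

The large first correction is thus followed by a much smaller one of the same sign. The dependence on $\mu$, however, is about the same as at order $\alpha_s$.

We take $\mu=1.5$ GeV as the central scale. The variation of $\omega_0$ moves $\eta(1)$ between $0.65$ and $0.72$, and that of $T$ between $0.66$ and $0.69$. We add these in quadrature to the scale variation and to the difference between the last two columns of Table II. Quoting the larger, upward error on both sides, we find

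$$
\eta(1)=0.68\pm0.10 .\tag{37}
$$

This error does not include the values of the condensates or violations of quark-hadron duality. It should not be read as halving the more conservative error of Ref. [4], which also allows for the systematic uncertainty of the method. In addition, operators of dimension four and higher are kept only at the accuracy of that reference, and we have not calculated the recoil dependence at order $\alpha_s^2$.

With $\bar\Lambda=0.5$ GeV and the quark masses and short-distance coefficients of Ref. [4], the symmetry-breaking factor in the $\bar B\to D\,\ell\,\bar\nu$ amplitude at zero recoil is

$$
1+0.23\,\big\{0.06+0.22\,[1.06-2.18\,\eta(1)]\big\}=0.99\pm0.01 .
$$

The same approximation gives $R_2(1)\simeq1-0.33\,\eta(1)=0.78\pm0.03$. These errors reflect (37) only, and omit corrections of order $1/m_Q^2$.

To summarize, we have calculated the complete order-$\alpha_s^2$ corrections to the perturbative and quark condensate terms in the sum rule for $\xi_3(1)$. They are given in closed form in (34). The enhancement of $\eta(1)$ over its lowest-order value persists at this order, and so does the near cancellation of the leading symmetry-breaking corrections to $\bar B\to D\,\ell\,\bar\nu$ at zero recoil.
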